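\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{The Degree and the Number of Smooth Toric Varieties\\ in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $L$ be an ample line bundle on a smooth projective toric variety $X$ of
dimension $d$, and let $N=h^0(L)$. The pair $(X,L)$ corresponds to a smooth
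lattice polytope $P$ with $N$ lattice points and normalized volume $L^d$.
Answering a question of Sturmfels, Bogart, Haase, Hering, Lorenz, Nill,
Paffenholz, Rote, Santos and Schenck \cite{B15} proved that only finitely many
pairs occur for each $N$. Their theorem leaves open how large the degree can be
and how many pairs there are. We find the order of growth of the largest
degree, and of the logarithm of the number of pairs, in every fixed dimension.

Our main result, Theorem \ref{degree}, is the inequality
$$L^d\le C\,h^0(L)^{\lceil d/2\rceil},$$
where $C$ depends only on $d$. The exponent cannot be lowered for any $d$.
If $P$ has an interior lattice point, its volume is at most linear in $N$
\cite{P01}, so the difficulty lies with the other polytopes. For these
smoothness matters: there are very ample $3$-polytopes with eight lattice
points and arbitrarily large volume \cite[\S 3.2]{B15}. The argument of
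\cite{B15} rebuilds $P$ one edge at a time and may lose a factor of order $N$
at every step. We know of no earlier polynomial bound for $d\ge4$.

The inequality would follow from Oda's conjecture that smooth polytopes are
normal; see Remark \ref{oda}. That conjecture was recently proved for $d=3$
(see \cite{CL26}, and \cite[\S 1.1]{HH26} for the role of Micha\l ek's
proof), but it is open in general. We neither use it nor prove it.

Next, Theorem \ref{count} says that for $d\ge2$ and all large $N$ the number
$S_d(N)$ of smooth $d$-polytopes with exactly $N$ lattice points, up to
lattice equivalence, satisfies
$$c\,N^{\frac{d-1}{d+1}}\le \log S_d(N)\le C\,N^{\frac{d-1}{d+1}}.$$
For example, Haase and Huang \cite{HH26} have computed $S_3(N)$ for $N\le50$,
and the logarithm of their sequence grows like $\sqrt N$. The same estimates
hold for $\Q$-factorial toric varieties embedded by a complete linear system,
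which is the generality of \cite[Theorem 1]{B15}. For these we also obtain a
polynomial bound on the degree, Proposition \ref{simple}, but we do not find
the best exponent. The exponent $(d-1)/(d+1)$ is familiar from Arnold's problem
of counting all lattice polytopes by volume \cite{Ar80,BV92,BY14}. Counting
all lattice polytopes by their lattice points gives the same order for
polygons, but infinitely many classes as soon as $d\ge3$ \cite{LZ11}.

The degree bound comes from a structure result, Theorem \ref{structure}. Up to
a bounded factor, $P$ has the same widths as the convex hull of at most $d+1$
faces, each of which is a point or has large lattice width. Smoothness is used
in two ways. First, along a direction in which $P$ is thin, the bases formed by
the edges at the vertices change by bounded matrices. Second, a weighted sum
over the invariant curves shows that, at most vertices, the primitive edge
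vectors in the remaining directions are very short compared with $P$. If there
are $b$ thin directions we get $b+1$ faces, all parallel to a subspace of
dimension $d-b$. The exponent is then $\min(b+1,d-b)$.

Separating thin directions from long ones is a standard device for polytopes
without interior lattice points \cite{KL88,NZ11}, and lattice width is also
used in \cite{CL26}. Our weights are the Wachspress coordinates, in the form
given by Warren \cite{W96}.

\section{Background material}\label{background}
We fix $d\ge2$. The letters $c$ and $C$ denote positive constants that depend
only on $d$ and may change from line to line. For the dictionary between
polytopes and toric varieties see \cite{O88} or \cite[\S 2]{B15}.

Let $F\subset\R^d$ be a lattice polytope. We write $N(F)$ for its number of
lattice points. We write $\Vol(F)$ for its volume in its affine span,
normalized so that a unimodular simplex has volume one. Two lattice polytopes
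are {\em equivalent} if an affine automorphism of $\Z^d$ carries one to the
other. For a linear functional $\xi$ put
$$w_F(\xi)=\max_F\xi-\min_F\xi,$$
and let $F^\xi$ be the face on which $\xi$ is largest. The {\em lattice width}
of $F$ is the least value of $w_F(\varphi)$ for an integral functional
$\varphi$ that is not constant on $F$.

The {\em edge vectors} of $F$ at a vertex $v$ are the primitive lattice vectors
along the edges leaving $v$. A lattice $d$-polytope $P$ is {\em simple} if at
each vertex they form a basis of $\R^d$, and {\em smooth} if they form a basis
of $\Z^d$. It is {\em very ample} if, for each vertex $v$, every lattice point
of the cone spanned by $P-v$ is a sum of lattice points of $P-v$. Smooth
polytopes are simple and very ample. Simple very ample polytopes correspond to
$\Q$-factorial toric varieties embedded by a complete linear system.

If $P$ is simple with edge vectors $e_1,\dots,e_d$ at $v$, we put
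$$\Big|\sum x_ie_i\Big|_v=\sum|x_i|.$$

We use the following known results.
\begin{enumerate}
\item[(F1)] (Flatness theorem; see \cite{KL88}.) There is a positive integer
$\omega=\omega(d)$ such that a convex body in $\R^k$, $1\le k\le d$, with no
interior lattice point has width at most $\omega/2$ for some nonzero integral
functional.
\item[(F2)] (Minkowski.) If $z$ is the centroid of a $d$-polytope $P$, then
$\xi(z)-\min_P\xi\ge w_P(\xi)/(d+1)$ for every linear functional $\xi$.
\item[(F3)] (Auerbach.) A finite dimensional normed space has a basis of unit
vectors whose dual basis consists of functionals of norm one.
\item[(F4)] (Andrews \cite{An63}.) A lattice polytope $F$ of dimension $k$,
$1\le k\le d$, has at most $C\Vol(F)^{(k-1)/(k+1)}$ vertices.
\item[(F5)] (B\'ar\'any--Vershik \cite{BV92}.) There are at most
$\exp(CV^{(d-1)/(d+1)})$ equivalence classes of lattice $d$-polytopes with
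$\Vol\le V$.
\item[(F6)] (Lagarias--Ziegler \cite[Theorem 2]{LZ91}.) A lattice $d$-polytope
$P$ is equivalent to one contained in the cube $[0,d\Vol(P)]^d$.
\end{enumerate}
The last three are needed only for counting.

Call a lattice polytope {\em wide} if it is a point or has lattice width
greater than $\omega$. The next two statements are standard consequences of
the list.

\begin{lemma}\label{wide}
If $G$ is wide, then $\Vol(G)\le C\,N(G)$.
\end{lemma}
\proof We may assume that $G\subset\R^k$ has dimension $k\ge1$. By (F1), every
translate of $-\frac12G$ contains a lattice point. Hence $\frac12G+\Z^k=\R^k$,
and $\frac12G$ contains a measurable fundamental domain $D$ for $\Z^k$. The
sets $z-D$, $z\in\Z^k$, cover $\R^k$, and each has measure one. If $z-D$ meets
$\frac12G$, then $z\in\frac12G+\frac12G=G$. So $\frac12G$ has measure at most
$N(G)$. \qed

\begin{corollary}\label{vertices}
A lattice polytope $F$ of dimension $k\ge1$ has at most
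$C\,N(F)^{(k-1)/(k+1)}$ vertices. If $k\ge2$ and $F$ is not wide, it has at
most $C\,N(F)^{(k-2)/k}$ vertices.
\end{corollary}
\proof We use induction on $k$, the case $k=1$ being clear. If $F$ is wide,
apply (F4) and Lemma \ref{wide}. Otherwise the vertices lie on at most
$\omega+1$ parallel hyperplanes of the affine span of $F$. Those on one
hyperplane are the vertices of a lattice polytope of smaller dimension
contained in $F$. This gives the second bound, which implies the first. \qed

From a vertex of $F$ outside $F^\varphi$ there is an edge along which $\varphi$
increases. Thus, if $\varphi$ is integral and $w_F(\varphi)\le w$, every vertex
of $F$ is joined to $F^\varphi$ by a path of at most $w$ edges of $F$, along
each of which $\varphi$ increases. We call this an {\em increasing path}.

Let $P$ be smooth. We say that a face $G$ is {\em $K$-close} to a vertex $v$
of $P$ if $G$ has a vertex $g$ such that
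\begin{equation}\label{close}
|g-v|_v\le K,\qquad |e|_v\le K\quad\hbox{for all edge vectors $e$ of $G$ at $g$.}
\end{equation}
In that case $|x|_v\le K|x|_g$ for all $x$ parallel to $G$. It follows that a
face of $G$ which is $K'$-close to $g$ is $K(K'+1)$-close to $v$.

\begin{lemma}\label{walk}
Let $F$ be a face of a smooth polytope, let $w$ be a positive integer, and let
$\varphi$ be an integral functional with $w_F(\varphi)\le w$. Then $F^\varphi$
is $(2w+1)^w$-close to every vertex $v$ of $F$.
\end{lemma}
\proof Follow an increasing path from $v$. Consider one step, from $p$ to
$p'=p+\ell e$, where $e$ is an edge vector. Then $\varphi(e)\ge1$ and
$\ell\le w$.

Let $f'\ne-e$ be an edge vector of $F$ at $p'$. The two dimensional face
spanned at $p'$ by $-e$ and $f'$ has edge vectors $e$ and $f$ at $p$. Both
pairs are bases of the lattice of this face, and $f,f'$ point to the same side
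of the edge. So $f'=f+ae$ with $a\in\Z$. As $f,f'\in F-F$, we get
$$|a|\le|a|\varphi(e)=|\varphi(f')-\varphi(f)|\le2w.$$
Therefore, after $j$ steps, all edge vectors of $F$ have
$|\cdot|_v\le(2w+1)^j$. The total displacement has norm at most
$w\sum_{j<w}(2w+1)^j\le(2w+1)^w$. \qed

\begin{corollary}\label{descent}
Let $P$ be a smooth $d$-polytope and $\varphi$ an integral functional, possibly
zero, with $w_P(\varphi)\le w$. Then $P^\varphi$ has a wide face which is
$K$-close to every vertex of $P$, where $K$ depends only on $d$ and $w$.
\end{corollary}
\proof Put $F_1=P^\varphi$. If $F_j$ is not wide, choose an integral functional
$\varphi_j$ with $0<w_{F_j}(\varphi_j)\le\omega$, and put
$F_{j+1}=F_j^{\varphi_j}$. The dimension drops each time, so we reach a wide
face after at most $d$ such steps. Apply Lemma \ref{walk} to each inclusion in
$P\supset F_1\supset F_2\supset\cdots$, and use the observation following
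(\ref{close}). \qed

\section{Two families of smooth polytopes}\label{examples}
Here we construct the examples that give the lower bounds. Both families are
defined by inequalities with integer coefficients. Such a polytope is a smooth
lattice polytope if, at each of its points, the linear parts of the
inequalities that hold with equality form part of a basis of the dual lattice.

\subsection{Bundles over projective space}
\begin{proposition}\label{sharp}
For every $n\ge1$ there is a smooth $d$-polytope $P$ with $N(P)\le Cn$ and
$\Vol(P)\ge n^{\lceil d/2\rceil}$.
\end{proposition}
\proof Let $b=\lfloor d/2\rfloor$ and $k=\lceil d/2\rceil$, so that $k\le b+1$.
On $\R^b\times\R^k$ use coordinates $x_1,\dots,x_b,y_1,\dots,y_k$, and put
$x_0=1-x_1-\dots-x_b$. Define $P$ by
$$x_i\ge0\quad(0\le i\le b),\qquad 0\le y_j\le1+nx_{j-1}\quad(1\le j\le k).$$
At any point at most $b$ of the $x_i$ vanish, and at most one of the two bounds
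on each $y_j$ is attained. So $P$ is smooth. Its lattice points lie over the
$b+1$ vertices of the simplex $\Delta=\{x_0,\dots,x_b\ge0\}$, whence
$N(P)\le(b+1)2^{k-1}(n+2)$. Finally,
$$\Vol(P)\ge d!\,n^k\int_\Delta x_0\cdots x_{k-1}\,dx=n^k.$$
\qed

The corresponding variety is a $(\pn1)^k$-bundle over $\pn b$. A three
dimensional polytope of this kind appears, for a different purpose, in
\cite[Theorem 1.4]{HH26}.

\subsection{Blowups at many fixed points}
The usual way to produce many lattice polytopes is to modify one polytope
independently at many vertices \cite{Ar80,BY14}. We need to do this while
keeping the polytope smooth and controlling its number of lattice points.

Let $v$ be a vertex of a smooth polytope at which all edges have lattice length
greater than $j$. To {\em cut $v$ at depth $j$} is to remove the points $x$
with $|x-v|_v<j$. The result is again smooth; on the variety this is the blowup
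of a fixed point. The cut removes exactly $\binom{j+d-1}{d}$ lattice points and
shortens each edge at $v$ by $j$.

\begin{proposition}\label{many}
For all large $N$ we have $\log S_d(N)\ge cN^{(d-1)/(d+1)}$.
\end{proposition}
\proof Let $m=d-1$, let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of
$\Z^m$, and for $n\ge2$ put
$$A=\{0,\dots,n\}^m,\qquad q(a)=\sum_ia_i^2+\sum_{i<l}(a_i-a_l)^2.$$
Replace the function $t^2$ in this formula by its piecewise linear
interpolation at the integers. We get a convex function $\hat q$ whose domains
of linearity are cut out by the hyperplanes $a_i\in\Z$ and $a_i-a_l\in\Z$.
They form the standard unimodular triangulation of $[0,n]^m$ into $m!\,n^m$
simplices, each of which has every $\epsilon_i$ as an edge direction. Hence, for
$x\in\R^m$, the set $A(x)$ of those $a\in A$ that maximize
$\langle a,x\rangle-q(a)$ is the vertex set of a face of this triangulation.

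Put $M=m(2n+1)+1\le4mn$. If $a$ and $a+\epsilon_i$ lie in $A$, then
\begin{equation}\label{slope}
|q(a+\epsilon_i)-q(a)|<M.
\end{equation}
So $x_i=M$ forces $a_i=n$ on $A(x)$, and $x_i=-M$ forces $a_i=0$ on $A(x)$.

For integers $k\ge1$ and $H\ge H_0:=k(mnM+1)$, define
$P_H\subset\R^m\times\R$ by
$$|x_i|\le kM\quad(1\le i\le m),\qquad
\langle a,x\rangle-kq(a)\le t\le H\quad(a\in A).$$
The upper bound on $t$ is never attained together with a lower bound. Where a
lower bound is attained, the relevant linear parts are $(-a,1)$ for
$a\in A(x/k)$, and $\pm(\epsilon_i,0)$ for those $i$ with $|x_i|=kM$. The set
$A(x/k)$ spans a unimodular simplex on which these coordinates $a_i$ are
constant. So the linear parts form part of a lattice basis. At the other points
this is obvious, and thus $P_H$ is smooth. It has the following properties.
\begin{enumerate}
\item It has at least $n^m$ vertices. Indeed, by (\ref{slope}), $k$ times the
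gradient of $\hat q$ on any simplex of the triangulation is the $x$-coordinate
of a vertex.
\item Its edges have length at least $k$. Indeed, $P_{H_0}$ is $k$ times a
lattice polytope, and increasing $H$ only lengthens the vertical edges.
\item We have $N(P_{H_0})\le Ck^dn^{d+1}$ and
$N(P_{H+1})-N(P_H)=(2kM+1)^m\le(9mkn)^m$.
\end{enumerate}

Since $d>m$, we can fix $j$, depending only on $d$, such that
$$r:=\binom{j+d-1}{d}\ge3(9mk)^m,\qquad\hbox{where }k:=2j+1.$$
Given a large $N$, take $n=\lfloor cN^{1/(d+1)}\rfloor$, with $c$ so small that
$N(P_{H_0})\le N$. Put $\nu=\lfloor n^m/2\rfloor$. Let $H\ge H_0$ be minimal
with $N(P_H)\ge N+\lfloor\nu/2\rfloor$. By property 3,
$$N(P_H)=N+\lfloor\nu/2\rfloor+\mu r+s$$
for some integers $0\le s<r$ and $0\le\mu\le n^m/3\le\nu$.

Choose two disjoint sets of $\nu$ vertices of $P_H$. Cut $\mu$ vertices of the
first set at depth $j$, and call the result $P'$. Then cut any
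$\lfloor\nu/2\rfloor+s$ vertices of the second set at depth one. All these cuts
are allowed because $k>2j$. As $s$ is bounded, for large $N$ we obtain
$$\binom{\nu}{\lfloor\nu/2\rfloor+s}\ge2^{\nu/2}$$
distinct smooth polytopes, each with exactly $N$ lattice points.

They all lie in $P'$, and $N(P')\le2N$. An affine map is determined by the
images of $d+1$ affinely independent lattice points. So an equivalence class
contains at most $(2N)^{d+1}$ of our polytopes. Since
$\nu\ge cN^{(d-1)/(d+1)}$, the proposition follows. \qed

\section{Upper bounds for the degree}\label{upper}
Until Proposition \ref{simple}, $P$ is a smooth $d$-polytope. At a vertex $v$,
let $e_{v,1},\dots,e_{v,d}$ be the edge vectors and $\ell_{v,i}$ the lattice
lengths of the edges. The dual basis $u_{v,1},\dots,u_{v,d}$ consists of the
primitive inner normals of the facets through $v$.

Let $y$ be an interior point of $P$. The number $h_{v,i}=u_{v,i}(y-v)$ is the
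lattice distance from $y$ to the facet with normal $u_{v,i}$. The Wachspress
coordinates of $y$ are
$$\lambda_v=\frac1Z\prod_{i=1}^d\frac1{h_{v,i}},$$
where $Z$ is chosen so that $\sum_v\lambda_v=1$. The first identity below is
their basic property \cite{W96}. The same computation gives the second.

\begin{lemma}\label{moments}
We have $\sum_v\lambda_vv=y$. For every linear functional $\xi$,
$$\sum_v\lambda_v\sum_{i=1}^dh_{v,i}\,\ell_{v,i}\,\xi(e_{v,i})^2
=2\sum_v\lambda_v\,\xi(v-y)^2.$$
\end{lemma}
\proof Let $E$ be the edge from $v$ to $v'=v+\ell_Ee_E$, where $e_E=e_{v,i}$.
The number $\mu_E=\lambda_vh_{v,i}$ involves only the distances from $y$ to the
$d-1$ facets containing $E$. So it is the same at both ends of $E$. Since
$y-v=\sum_ih_{v,i}e_{v,i}$, any function $f$ on the vertices satisfies
$$\sum_v\lambda_vf(v)\,(v-y)=\sum_E\mu_E\,\big(f(v')-f(v)\big)\,e_E,$$
where each edge is counted once, with either orientation. Taking $f=1$ gives
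the first identity. Taking $f(v)=\xi(v-y)$ and applying $\xi$ gives
$$\sum_v\lambda_v\xi(v-y)^2=\sum_E\mu_E\ell_E\xi(e_E)^2.$$
The left side of the second identity counts each term of the last sum twice.
\qed

Let $\|\cdot\|$ be the norm on $\R^d$ with unit ball $P-P$. Its dual norm is
$w_P$. Put $\gamma=64d^2(d+1)$, and call a vertex $v$ {\em good} if
\begin{equation}\label{good}
\sum_{i=1}^dw_P(u_{v,i})\,\|e_{v,i}\|^2\le\gamma.
\end{equation}
We find good vertices by inserting $\ell_{v,i}\ge1$ in Lemma \ref{moments}. On
a surface, the unweighted form of this step is the inequality
$-K_X\cdot L\ge e(X)$ of Di Rocco and Sommese \cite{DS04}, where $e(X)$ is the
Euler characteristic.

\begin{lemma}\label{enough}
For every nonzero linear functional $\xi$ there is a good vertex $v$ with
$\xi(v)\ge\max_P\xi-\frac14w_P(\xi)$.
\end{lemma}
\proof We may assume that $w_P(\xi)=1$. Let $p\in P^\xi$, let $z$ be the
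centroid of $P$, and take $y=(15p+z)/16$. By (F2),
$$h_{v,i}\ge\frac{w_P(u_{v,i})}{16(d+1)}.$$
By (F3) there are functionals $\xi_1,\dots,\xi_d$ with $w_P(\xi_j)=1$ and
$\|x\|\le\sum_j|\xi_j(x)|$. Thus $\|x\|^2\le d\sum_j\xi_j(x)^2$. Apply Lemma
\ref{moments} to each $\xi_j$, using $\ell_{v,i}\ge1$ and $|\xi_j(v-y)|\le1$.
This gives
$$\sum_v\lambda_v\sum_ih_{v,i}\|e_{v,i}\|^2\le2d^2.$$
So the $\lambda$-average of the left side of (\ref{good}) is at most
$\gamma/2$. The vertices that are not good therefore have total weight at most
$1/2$.

We also have $\sum_v\lambda_v\xi(p-v)=\xi(p-y)\le1/16$, and all terms are
nonnegative. So the vertices with $\xi(p-v)>1/4$ have total weight at most
$1/4$. Some vertex belongs to neither set. \qed

\begin{theorem}\label{structure}
Let $P$ be a smooth $d$-polytope. There are an integer $0\le b\le d$, a linear
subspace $W$ of dimension $d-b$, and pairwise disjoint wide faces
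$G_0,\dots,G_b$ of $P$ such that
\begin{enumerate}
\item each $G_i$ lies in a translate of $W$ and is $C$-close to every vertex of
$P$; and
\item the polytope $R=\conv(G_0\cup\dots\cup G_b)$ satisfies
$P-P\subset C(R-R)$.
\end{enumerate}
\end{theorem}
\proof We first construct faces from an arbitrary set of thin directions. Let
$T$ be a positive integer. Let $\varphi_1,\dots,\varphi_b$ be linearly
independent integral functionals with $w_P(\varphi_k)\le T$. Put
$$\pi=(\varphi_1,\dots,\varphi_b):\R^d\to\R^b,\qquad W=\ker\pi,\qquad Q=\pi(P).$$
Then $Q$ is a $b$-dimensional lattice polytope in a translate of $[0,T]^b$. Up
to translation there are only finitely many such polytopes. For each of them
fix affinely independent vertices $q_0,\dots,q_b$, and integral functionals
$\psi_i$ with $Q^{\psi_i}=\{q_i\}$. (If $b=0$, then $\psi_0=0$.) Each $q\in Q$
can be written uniquely as $\sum c_i(q)q_i$ with $\sum c_i(q)=1$.

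Apply Corollary \ref{descent} to the functionals $\psi_i\circ\pi$. We obtain
wide faces $G_i\subset\pi^{-1}(q_i)$ and a positive integer $K(T)$, depending
only on $d$ and $T$, such that
\begin{equation}\label{KT}
\hbox{each $G_i$ is $K(T)$-close to every vertex of $P$},\qquad
\sum_i|c_i(q)|\le K(T)\ \hbox{ on }Q.
\end{equation}

We now choose $T$. Define
$$T_0=1,\qquad T_{j+1}=64\,\gamma\,T_j^2\,K(T_j)^4.$$
Let $\Lambda_j$ be the real span of the integral functionals $\varphi$ with
$w_P(\varphi)\le T_j$. The chain $\Lambda_0\subset\dots\subset\Lambda_{d+1}$
cannot be strictly increasing, so $\Lambda_j=\Lambda_{j+1}$ for some $j\le d$.
Put $T=T_j$ and $K=K(T)$. Both are bounded in terms of $d$. Carry out the
construction above with a basis $\varphi_1,\dots,\varphi_b$ of $\Lambda_j$
consisting of integral functionals of width at most $T$. The first assertion
then follows from (\ref{KT}). Moreover,
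\begin{equation}\label{gap}
w_P(u)>T_{j+1}\quad\hbox{for every integral functional $u$ that does not vanish
on $W$.}
\end{equation}

Put $\varepsilon=\sqrt{\gamma/T_{j+1}}=1/(8TK^2)$. We claim that every good
vertex $v$ satisfies
\begin{equation}\label{small}
\|x\|\le\varepsilon|x|_v\qquad\hbox{for all }x\in W.
\end{equation}
The $u_{v,i}$ are linearly independent, so at least $d-b$ of them do not vanish
on $W$. For each such $i$, (\ref{good}) and (\ref{gap}) give
$\|e_{v,i}\|\le\varepsilon$. Then the integers $\varphi_k(e_{v,i})$ have
absolute value at most $T\varepsilon<1$, and so $e_{v,i}\in W$. As
$\dim W=d-b$, these edge vectors form a basis of $W$. This proves
(\ref{small}).

For a good vertex $v$, choose vertices $g_i\in G_i$ with $|g_i-v|_v\le K$, and
put
$$\bar v=\sum_ic_i(\pi(v))\,g_i.$$
Then $\pi(\bar v)=\pi(v)$, so $v-\bar v\in W$. By (\ref{KT}) we have
$|v-\bar v|_v\le K^2$. Hence (\ref{small}) gives $\|v-\bar v\|\le1/8$.

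Now let $\xi$ be any functional with $w_P(\xi)=1$. Lemma \ref{enough}, applied
to $\xi$ and to $-\xi$, gives good vertices $v,v'$ with $\xi(v-v')\ge1/2$. Thus
$\xi(\bar v-\bar v')\ge1/4$. On the other hand, for any $p\in R$, (\ref{KT})
shows that $|\xi(\bar v-p)|$ and $|\xi(\bar v'-p)|$ are at most $Kw_R(\xi)$.
So $w_R(\xi)\ge1/(8K)$. We have proved that $w_P\le8Kw_R$. Since $w_P$ and
$w_R$ are the support functions of $P-P$ and $R-R$, this is the second
assertion. \qed

\begin{theorem}\label{degree}
Every smooth $d$-polytope $P$ satisfies
$$\Vol(P)\le C\,N(P)^{\lceil d/2\rceil}.$$
Equivalently, $L^d\le C\,h^0(L)^{\lceil d/2\rceil}$ for every ample line bundle
$L$ on a smooth projective toric variety of dimension $d$. No smaller exponent
has this property.
\end{theorem}
\proof The last statement is Proposition \ref{sharp}. For the bound, take
$b$, $W$, $G_i$ and $R$ from Theorem \ref{structure}. Fix one vertex $v$ of
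$P$, and vertices $g_i\in G_i$ satisfying (\ref{close}) with $K=C$. Put
$$S=\{g_1-g_0,\dots,g_b-g_0\}\cup\bigcup_{i=0}^b(G_i-g_i).$$
Then $R-g_0\subset2\conv(S)$. In particular $S$ spans $\R^d$. Choose
$s_1,\dots,s_d\in S$ with $|\det(s_1,\dots,s_d)|$ maximal. By Cramer's rule,
every element of $S$ has coordinates in $[-1,1]$ with respect to this basis.
Since $P-P\subset C(R-R)$, we conclude that
\begin{equation}\label{det}
\Vol(P)\le C\,|\det(s_1,\dots,s_d)|.
\end{equation}

Extend $|\cdot|_v$ to the exterior algebra of $\R^d$, as the sum of the
absolute values of the coefficients in the basis of wedge products of the
$e_{v,i}$. This norm is submultiplicative. As the $e_{v,i}$ are a lattice
basis,
$$|s_1\wedge\dots\wedge s_d|_v=|\det(s_1,\dots,s_d)|.$$

The $s_j$ of the form $g_i-g_0$ have $|s_j|_v\le C$. Sort the other $s_j$ into
groups, by assigning each to one set $G_i-g_i$ that contains it. Let
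$a_1,\dots,a_r$ be the group of $G_i$, and let $t_1,\dots,t_k$ be the edge
vectors of $G_i$ at $g_i$. Write
$$a_1\wedge\dots\wedge a_r=\sum_{|J|=r}p_J\bigwedge_{l\in J}t_l.$$
The $t_l$ are a basis of the lattice of $G_i$. So $|p_J|$ is the normalized
$k$-dimensional volume of the possibly degenerate simplex with vertices
$$g_i,\qquad g_i+a_1,\dots,g_i+a_r,\qquad g_i+t_l\quad(l\notin J).$$
This simplex lies in $G_i$. Using $|t_l|_v\le C$ and Lemma \ref{wide}, we get
$$|a_1\wedge\dots\wedge a_r|_v\le C\Vol(G_i)\le C\,N(G_i).$$
If $I$ is the set of indices with a nonempty group, (\ref{det}) now gives
$$\Vol(P)\le C\prod_{i\in I}N(G_i).$$
Clearly $|I|\le b+1$. The grouped vectors are linearly independent and lie in
$W$, so also $|I|\le d-b$. Therefore $2|I|\le d+1$, that is,
$|I|\le\lceil d/2\rceil$. \qed

\begin{remark}\label{oda}
Oda's conjecture predicts the same exponent. Write
$\Vol(P)=h^*_0+\dots+h^*_d$, where the $h^*_i$ are the coefficients of the
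numerator of the Ehrhart series. If $P$ is normal, its Ehrhart ring is
Cohen--Macaulay and generated in degree one, so $h_i^*\le N(P)^i$. Hibi's
inequality \cite{H90},
$$h^*_{\lfloor d/2\rfloor+1}+\dots+h^*_d\le h^*_0+\dots+h^*_{\lceil d/2\rceil},$$
then gives the bound of Theorem \ref{degree}, with a much better constant than
ours. Thus in a fixed dimension the conjecture cannot fail because of the order
of growth of the degree.
\end{remark}

For $\Q$-factorial varieties the edge vectors are no longer lattice bases, and
the argument above does not apply. Increasing paths still give a polynomial
bound, which is enough for counting. The first step of the proof is a
quantitative form of the count of lattice points in a parallelepiped in
\cite[\S 3.2]{B15}.

\begin{proposition}\label{simple}
There is a constant $\kappa=\kappa(d)$ such that $\Vol(P)\le C\,N(P)^\kappa$
for every simple very ample $d$-polytope $P$.
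\end{proposition}
\proof Put $N=N(P)$. Let $e_1,\dots,e_d$ be the edge vectors at a vertex $v$.
We first show that
\begin{equation}\label{mult}
|\det(e_1,\dots,e_d)|\le N^{2d}.
\end{equation}
The left side counts the lattice points $x$ in $\sum[0,1)e_i$. Write such an
$x$ as a sum of as few lattice points of $P-v$ as possible. The norm
$|\cdot|_v$ is additive on the cone spanned by the $e_i$, and
$\conv(0,e_1,\dots,e_d)\subset P-v$. So any two summands have total norm
greater than one, since otherwise they could be merged. As $|x|_v<d$, there are
fewer than $2d$ summands. Since $0\in P-v$, this proves (\ref{mult}).

Next consider adjacent vertices $p$ and $p'=p+\ell e$, where $e$ is an edge
vector. Then $\ell\le N$. Let $Y$ be a two dimensional face containing this
edge, and let $f,f'$ be its other edge vectors at $p,p'$. In the lattice of
$Y$, the determinant of two vectors of $Y-Y$ is at most $\Vol(Y)$ in absolute
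value, and $\Vol(Y)\le2N$ by Pick's formula. So Cramer's rule gives
\begin{equation}\label{transition}
f'=\alpha f+\beta e,\qquad0<\alpha\le2N,\quad|\beta|\le2N.
\end{equation}

For a face $F$, let $D(F)$ be the least number $D\ge1$ for which $F$ has a
vertex $v$ with $|x-v|_v\le D$ for all $x\in F$.

Suppose that $F$ is wide, and let $v$ be any vertex of $F$. For $x\in F$, the
coefficient of an edge vector of $F$ in $x-v$ is at most the normalized volume
of the simplex spanned at $v$ by $x-v$ and the other edge vectors of $F$. This
simplex lies in $F$. So $D(F)\le CN$ by Lemma \ref{wide}.

Suppose that $F$ is not wide. Choose an integral $\varphi$ with
$0<w_F(\varphi)\le\omega$. Put $F'=F^\varphi$ and $D=D(F')$, and let $v$ be a
vertex of $F'$ that realizes $D$. All edge vectors of $F'$ have
$|\cdot|_v\le2D$. An edge vector $f$ of $F$ that starts at a vertex of $F'$ and
leaves $F'$ has $1\le|\varphi(f)|\le\omega$. When we move along an edge of $F'$
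with edge vector $e$, we have $\varphi(e)=0$, and (\ref{transition}) gives
$$\frac{f'}{|\varphi(f')|}=\frac f{|\varphi(f)|}+\frac\beta{|\varphi(f')|}\,e.$$
Every vertex of $F'$ is reached from $v$ in at most $N$ such moves. Hence all
edge vectors of $F$ at vertices of $F'$ have $|\cdot|_v\le\omega(1+4N^2D)$.

Every vertex of $F$ is reached from $F'$ by reversing an increasing path, which
has at most $\omega$ edges. By (\ref{transition}), each step multiplies our
bound on the edge vectors by at most $4N$. Each edge has lattice length at most
$N$. It follows that $D(F)\le CN^{\omega+3}D(F')$.

By induction on the dimension, $D(P)\le CN^{1+d(\omega+3)}$. For a suitable
vertex $v$ we have $P-v\subset D(P)\conv(0,e_1,\dots,e_d)$. So (\ref{mult})
gives $\Vol(P)\le N^{2d}D(P)^d$. \qed

\begin{remark}
Theorem \ref{degree} may well hold for all simple very ample polytopes, but we
have not been able to decide this.
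\end{remark}

\section{The number of embeddings}\label{number}
Let $S'_d(N)$ be the number of equivalence classes of simple very ample
$d$-polytopes with at most $N$ lattice points.

\begin{theorem}\label{count}
For $d\ge2$ and all sufficiently large $N$,
$$c\,N^{\frac{d-1}{d+1}}\le\log S_d(N)\le\log S'_d(N)\le C\,N^{\frac{d-1}{d+1}}.$$
At most $\exp(CN^{(d-2)/d}\log N)$ of the classes counted by $S'_d(N)$ are not
wide.
\end{theorem}
\proof The first inequality is Proposition \ref{many}, and the second is clear.
By Lemma \ref{wide} and (F5), there are at most $\exp(CN^{(d-1)/(d+1)})$
classes of wide $d$-polytopes with at most $N$ lattice points.

Let $P$ be simple, very ample and not wide, with $N(P)\le N$. By Proposition
\ref{simple} and (F6), we may assume that $P$ lies in a fixed cube with at most
$CN^{d\kappa}$ lattice points. By Corollary \ref{vertices}, $P$ is the convex
hull of at most $CN^{(d-2)/d}$ of these points. This leaves at most
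$\exp(CN^{(d-2)/d}\log N)$ possibilities. Since $(d-2)/d<(d-1)/(d+1)$, the
third inequality follows. \qed

\begin{corollary}
Among the smooth polarized toric $d$-folds $(X,L)$ with $h^0(L)=N$, the
proportion with $h^0(K_X+L)=0$ tends to zero as $N$ tends to infinity.
\end{corollary}
\proof The number $h^0(K_X+L)$ counts the interior lattice points of the
polytope. By (F1), a $d$-polytope without such points is not wide. Now compare
the first and last assertions of Theorem \ref{count}. \qed

\begin{remark}
This is not yet visible in the known classifications. Of the $12589$ smooth
$3$-polytopes with at most $50$ lattice points, only $2070$ have an interior
lattice point \cite[Theorem 1.3]{HH26}.
\end{remark}

\end{document}
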